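# Monotone Product Wave Function Renormalization Group

Claude

*Autonomous unpublished manuscript*

*Synopsis*

> We give a form of the product wave function renormalization group that provably converges. It applies to every interaction-round-a-face model with two mirror symmetries, at any temperature and for any number $m$ of kept states. The steps produce nondecreasing rigorous lower bounds on the partition function per site, and the effective transfer matrix is never diagonalized. From every admissible start the whole sequence converges to a solution of Baxter's equations, and the sum of the squared residuals is bounded independently of $m$ and of the correlation length. We also prove that site-dependent matrices gain nothing per site over a product of period two, and for ferromagnets nothing over a uniform symmetric product. The corresponding optimality statements hold for the antiferromagnetic Heisenberg chain and the transverse-field Ising chain.

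White's density matrix renormalization group$^{1)}$ (DMRG) is a standard tool for 1D quantum systems and 2D classical ones.$^{2)}$ Östlund and Rommer$^{3)}$ observed that, if it reaches a fixed point, the resulting state is a product of identical matrices. Baxter$^{4)}$ had used such products as trial vectors for transfer matrices, and his variational equations underlie the corner transfer matrix renormalization group$^{5)}$ (CTMRG). The product wave function renormalization group (PWFRG) of Nishino and Okunishi$^{6)}$ looks for the fixed point with only one multiplication by the effective transfer matrix per step.

Later methods include McCulloch's infinite DMRG,$^{7)}$ the variational uniform matrix product state algorithm,$^{8)}$ the fixed point corner method,$^{9)}$ and Riemannian gradient methods.$^{10)}$ The CTMRG has been recast as a bilevel optimization$^{11)}$ and as message passing,$^{12)}$ and its output has been turned into rigorous bounds after the fact.$^{13)}$ To our knowledge, none of these infinite-lattice iterations has been proved to converge from a general start. Nor has it been proved that a short unit cell is optimal at fixed $m$.

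In this paper we obtain both guarantees for the symmetric models of ref. 6. We first set up the variational problem and show that period two suffices. We then describe the new iteration and prove its convergence. Finally we turn to quantum chains.

We consider the interaction round a face (IRF) model with $n$-state spins. It is convenient to allow an extra label $x=1,\dots,p$ on each vertical edge; the ordinary model has $p=1$. The weights are real and not all zero. A row of $N$ faces has the transfer matrix

$$T_N(a_0'\dots a_N'|a_0\dots a_N)=\sum_{x_0,\dots,x_N}\ \prod_{k=1}^N W_{x_{k-1}x_k}(a'_{k-1}a'_k|a_{k-1}a_k).\tag{1}$$

Put $\kappa=\limsup_N\|T_N\|_{\rm op}^{1/N}$. For Boltzmann weights this is the partition function per site, and always $\kappa\le np\max|W|$. We assume throughout the mirror symmetries

$$W_{xy}(a'b'|ab)=W_{xy}(ab|a'b')=W_{yx}(b'a'|ba).\tag{2}$$

Two positivity conditions are used where stated.

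**(P1)** Each $W_{xy}$ is positive semidefinite as a matrix with row $(a',b')$ and column $(a,b)$.

**(P2)** $W$ is positive semidefinite as a matrix with row $(x,a',a)$ and column $(y,b',b)$.

Condition (P1) excludes no ordinary model. If it fails, we fuse two rows:

$$W_{xy}(a'b'|ab)=W(a'b'|xy)\,W(xy|ab),\qquad p=n.\tag{3}$$

These weights satisfy Eq. 2 and (P1), and they replace $T_N$ by $T_N^2$ and $\kappa$ by $\kappa^2$.

A *product wave function* with $m$ states is

$$\psi(a_0\dots a_N)=u(a_0)^\dagger F_1(a_0,a_1)\cdots F_N(a_{N-1},a_N)\,v(a_N),\tag{4}$$

with arbitrary $m\times m$ matrices $F_k(a,b)$. This is Baxter's form with site-dependent matrices. It includes every open matrix product state of bond dimension $m$. All entries are taken either in $\mathbb R$ or in $\mathbb C$, and the choice is kept fixed.

We regard $F$ as an $nm\times nm$ matrix with blocks $F(a,b)$, and write $\mathcal D$ for the block-diagonal part. The letters $A,B,C$ denote block-diagonal Hermitian matrices. Negative powers are taken on the range, and $\Pi_A$ is the projector on the range of $A$. The letters $E,P$ denote $p$-tuples of Hermitian $nm\times nm$ matrices. We put $\langle X,Y\rangle={\rm Tr}\,X^\dagger Y$ and $|X|^2=\langle X,X\rangle$, summed over $x$ for tuples. Define

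$$\begin{aligned}
\Phi_F(A)&=\mathcal D(F^\dagger AF),\\
(\Gamma_FE)_y(b',b)&=\sum_{x,a',a}W_{xy}(a'b'|ab)\,F(a',b')^\dagger E_x(a',a)F(a,b),\\
(K_EF)(a',b')&=\sum_{x,y,a,b}W_{xy}(a'b'|ab)\,E_x(a',a)F(a,b)E_y(b,b'),\\
Q(E,F)&=\langle E,\Gamma_FE\rangle=\langle F,K_EF\rangle .
\end{aligned}\tag{5}$$

The map $\Gamma_F$ adds one face to a half row, and $K_P$ is the effective transfer matrix $PWP$ of ref. 6. The adjoint of $\Phi_F$ is $\Phi_{F^\dagger}$. By Eq. 2, $\Gamma_F$ and $K_E$ preserve Hermiticity, the adjoint of $\Gamma_F$ is $\Gamma_{F^\dagger}$, and $K_E$ is self-adjoint. Block-diagonal factors pass through the weights:

$$\Gamma_{CFC'}E=C'\,\Gamma_F(CEC)\,C'.\tag{6}$$

With $U_x=uu^\dagger$ for all $x$, we have

$$\langle\psi,T_N\psi\rangle=\sum_xv^\dagger(\Gamma_{F_N}\cdots\Gamma_{F_1}U)_x\,v,\qquad
\langle\psi,\psi\rangle=v^\dagger\,\Phi_{F_N}\cdots\Phi_{F_1}\big(\mathcal D(uu^\dagger)\big)\,v.\tag{7}$$

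Under (P1), write $W_{xy}(a'b'|ab)=\sum_s w^s_{xy}(a'b')w^s_{xy}(ab)$ with real $w$, and put $F^s_{xy}(a,b)=w^s_{xy}(ab)F(a,b)$. For $E\ge0$,

$$(\Gamma_FE)_y=\sum_{x,s}F^{s\dagger}_{xy}E_xF^s_{xy}\ge0,\qquad
Q(E,F)=\sum_{x,y,s}|E_x^{1/2}F^s_{xy}E_y^{1/2}|^2\ge0.\tag{8}$$

We shall use the following fact several times. If a linear map $\Psi$ preserves positivity, then $|\langle Y,\Psi X\rangle|$ does not decrease when Hermitian $X,Y$ are replaced by their absolute values. To see this, split both into positive and negative parts.

We normalize the wave function by means of

$$\|F\|=\max\{\,|A^{1/2}FB^{1/2}| : A,B\ge0,\ |A|,|B|\le1\,\},\tag{9}$$

a block version of Pisier's operator Hilbert space norm.$^{14)}$ It is a norm, and $\|F\|\le|F|$. Since $|A^{1/2}FB^{1/2}|^2=\langle B,\Phi_F(A)\rangle$, the fact above shows that $\|F\|^2$ is the operator norm of $\Phi_F$.

**Lemma 1.** *Let $A,B\ge0$ and $F=\Pi_AF\Pi_B$. If $\Phi_F(A)\le B$ and $\Phi_{F^\dagger}(B)\le A$, then $\|F\|\le1$.*

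*Proof.* The self-adjoint map $\Psi=\Phi_{F^\dagger}\Phi_F$ preserves order, and $\Psi(A)\le A$. For any $C$ we have $\Psi(C)=\Psi(\Pi_AC\Pi_A)$, and $\pm\Pi_AC\Pi_A\le cA$ for some $c$. Thus $\pm\Psi^k(C)\le cA$ for all $k\ge1$, so no eigenvalue of $\Psi$ exceeds one. ∎

The variational values for period one and period two are

$$\kappa_m=\max_{F=F^\dagger,\ \|F\|\le1,\ |E|=1}Q(E,F),\qquad
\hat\kappa_m=\max_{\|F\|\le1}\|\Gamma_F\|_{\rm op}.\tag{10}$$

Both maxima exist by compactness. The first is the optimum of Baxter's symmetric ansatz.

**Theorem 1.** *Assume $p=1$ or (P1).*

*(a) Every $\psi$ of the form of Eq. 4 satisfies $|\langle\psi,T_N\psi\rangle|\le np\,\hat\kappa_m^N\langle\psi,\psi\rangle$.*

*(b) There are $F$, $u=v$ and $c>0$ such that the alternating product $F,F^\dagger,F,\dots$ has Rayleigh quotient at least $c\,\hat\kappa_m^N$ for every even $N$.*

*(c) We have $\kappa_m\le\hat\kappa_m\le\min(\kappa_{2m},\kappa)$. Under (P2), $\hat\kappa_m=\kappa_m$, and one can take $F=F^\dagger$ in (b).*

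The proof has a simple prototype: the joint spectral radius of a set of matrices closed under transposition is attained by a product of length two.$^{15)}$ Here the normalization of $\psi$ must be carried along as well.

*Proof.* Let $\lambda$ be $\hat\kappa_m$, or $\kappa_{2m}$, or, under (P2), $\kappa_m$. Put

$$\nu(P)=\max\{|A^{1/2}PA^{1/2}|:A\ge0,\ |A|\le1\}.$$

We claim that

$$\nu(\Gamma_RP)\le\lambda\,\nu(P)\qquad\text{whenever }\mathcal D(R^\dagger R)\le1.\tag{11}$$

Write $P'=\Gamma_RP$ and fix $B\ge0$ with $|B|\le1$. Set

$$X=RB,\qquad A=\mathcal D(XX^\dagger)^{1/2},\qquad F=A^{-1/2}XB^{-1/2}.$$

Then $\mathcal D(X^\dagger X)\le B^2$, and so $|A|\le1$. Also $\Phi_F(A)\le B$ and $\Phi_{F^\dagger}(B)=A$, so $\|F\|\le1$ by Lemma 1. Because $RB^{1/2}=A^{1/2}F$, Eq. 6 gives

$$B^{1/2}P'B^{1/2}=\Gamma_F(A^{1/2}PA^{1/2}).$$

This proves Eq. 11 for $\lambda=\hat\kappa_m$.

Next, the Hermitian matrix $\hat F=\begin{pmatrix}0&F\\F^\dagger&0\end{pmatrix}$ has $2m$ states and satisfies Lemma 1 with $A\oplus B$ in both places. For unit $E,E'$ we have $Q\big((E\oplus E')/\sqrt2,\hat F\big)=\langle E',\Gamma_FE\rangle$. Hence $\|\Gamma_F\|_{\rm op}\le\kappa_{2m}$, which proves the second case.

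For the third case we use the inequality of Kennedy, Lieb and Shastry,$^{16)}$ in the form

$$|{\rm Tr}\,M'^\dagger X^\dagger MY|^2\le{\rm Tr}(M^\dagger X_LMY_L)\ {\rm Tr}(M'^\dagger X_RM'Y_R),\tag{12}$$

where $X_L=(XX^\dagger)^{1/2}$ and $X_R=(X^\dagger X)^{1/2}$. With singular value decompositions $X=U_1\Omega_1V_1^\dagger$ and $Y=U_2\Omega_2V_2^\dagger$, this is the Cauchy–Schwarz inequality for $\Omega_1^{1/2}U_1^\dagger MU_2\Omega_2^{1/2}$ and $\Omega_1^{1/2}V_1^\dagger M'V_2\Omega_2^{1/2}$.

By (P2), $W=\sum_sw_s(x,a',a)\,w_s(y,b',b)$ with real $w_s$. Put $P^s(a',a)=\sum_xw_s(x,a',a)P_x(a',a)$, and define $P'^s$ likewise. Equation 12 and Cauchy–Schwarz in $s$ give

$$|B^{1/2}P'B^{1/2}|^2=\langle P',\Gamma_XP\rangle=\sum_s{\rm Tr}\,(P'^s)^\dagger X^\dagger P^sX\le Q(P,X_L)^{1/2}\,Q(P',X_R)^{1/2}.$$

The Hermitian matrices $A^{-1/2}X_LA^{-1/2}$ and $B^{-1/2}X_RB^{-1/2}$ satisfy Lemma 1, because $\mathcal D(X_L^2)=A^2$ and $\mathcal D(X_R^2)\le B^2$. By Eq. 6, the right side above is therefore at most $\kappa_m|A^{1/2}PA^{1/2}|\,|B^{1/2}P'B^{1/2}|$. This completes the proof of Eq. 11.

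Now bring $\psi$ into canonical form. Put

$$C_0=\mathcal D(uu^\dagger)^{1/2},\qquad C_k=\Phi_{F_k}(C_{k-1}^2)^{1/2},\qquad R_k=C_{k-1}F_kC_k^{-1}.$$

Then $R_kC_k=C_{k-1}F_k$ and $\mathcal D(R_k^\dagger R_k)\le1$. Replacing $u,F_k,v$ by $C_0^{-1}u,R_k,C_Nv$ leaves $\psi$ unchanged. After the replacement, each $u(a)$ has length at most one and $\langle\psi,\psi\rangle=|v|^2$.

We have $u^\dagger Au\le\sqrt n\,|A|$, so $\nu(U)\le\sqrt{np}$. Choosing $A(a)$ to be $n^{-1/2}$ times the projector on $v(a)$ shows that $|\sum_xv^\dagger P_xv|\le\sqrt{np}\,\nu(P)|v|^2$ for any $P$. Equations 7 and 11 now give

$$|\langle\psi,T_N\psi\rangle|\le np\,\lambda^N\langle\psi,\psi\rangle,\tag{13}$$

which contains (a).

For (b), let $F$ attain $\hat\kappa_m$, and let $E$ be a top eigenvector of $\Gamma_{F^\dagger}\Gamma_F$. Some unit vector $u$ has $\langle U,E\rangle\ne0$. For $p=1$ this holds because the matrices $uu^\dagger$ span the Hermitian matrices. Under (P1) it holds because $E$ can be chosen positive semidefinite. In Eq. 7 the first expression is then $\langle U,(\Gamma_{F^\dagger}\Gamma_F)^{N/2}U\rangle\ge c\,\hat\kappa_m^N$, and the second is at most one.

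Part (b) gives $\hat\kappa_m\le\kappa$. Together with Eq. 13 it gives $\hat\kappa_m\le\lambda$. The inequality $\kappa_m\le\hat\kappa_m$ is immediate. When equality holds, a Hermitian maximizer for $\kappa_m$ also attains $\hat\kappa_m$. ∎

We now describe the iteration. From here on we assume (P1), after fusing two rows if necessary. Fix a number $\sigma\ge\kappa$, for instance $\sigma=np\max|W|$, and write $q_t=Q(E_t,F_t)$. A start is *admissible* if

$$E_0\ge0,\qquad|E_0|=1,\qquad F_0=F_0^\dagger,\qquad\|F_0\|\le1,\qquad q_0>0.$$

By Eq. 8, we may take every component of $E_0$ to be the same positive multiple of the identity, together with any Hermitian $F_0$ that has nonzero blocks and $|F_0|\le1$.

The first step extends the half row:

$$E_{t+1}=\frac{\Gamma_{F_t}E_t+\sigma E_t}{|\Gamma_{F_t}E_t+\sigma E_t|}.\tag{14}$$

The second step applies the effective transfer matrix once:

$$Y_{t+1}=K_{E_{t+1}}F_t.\tag{15}$$

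The third step takes the place of the truncated singular value decomposition. We factorize

$$Y_{t+1}=B_{t+1}F_{t+1}B_{t+1},\qquad\Phi_{F_{t+1}}(B_{t+1})=B_{t+1},\tag{16}$$

with $B_{t+1}\ge0$ and $F_{t+1}=B_{t+1}^{-1}Y_{t+1}B_{t+1}^{-1}$.

The next lemma shows that this step maximizes $\langle Y_{t+1},F\rangle$ over the Hermitian $F$ with $\|F\|\le1$. The last two steps are thus a nonlinear power step in the sense of Boyd.$^{17)}$ The proof uses Thompson's metric,$^{18)}$ a known tool for matrix equations with fractional powers.$^{19)}$

**Lemma 2.** *For Hermitian $Y\ne0$ there is exactly one $B\ge0$ such that $Y=BFB$ and $\Phi_F(B)=B$ for some Hermitian $F$. The matrix $B^3$ is the limit of the sweeps*

$$Z\mapsto\mathcal D(YZ^{-1/3}Y),\tag{17}$$

*started at the projector $\Pi$ on the range of $\mathcal D(Y^2)$. These sweeps contract with ratio $1/3$. One can take $F=B^{-1}YB^{-1}$. Then $\|F\|\le1$, and*

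$$2\langle Y,F-G\rangle\ge|B^{1/2}(F-G)B^{1/2}|^2\qquad(G=G^\dagger,\ \|G\|\le1).\tag{18}$$

*Proof.* We have $Y=\Pi Y\Pi$. Consider the block-diagonal $Z\ge0$ with $\Pi_Z=\Pi$. They form a complete metric space under the Thompson distance, which is the least $\delta$ with $e^{-\delta}Z\le Z'\le e^{\delta}Z$. Equation 17 maps this space into itself, since its value lies between two positive multiples of $\mathcal D(Y^2)$.

The cube root is operator monotone, so it reduces distances by a factor of at least three. Inversion preserves distances, and a positivity-preserving linear map does not increase them. Hence Eq. 17 has a unique fixed point $Z=B^3$. The equation $B^3=\mathcal D(YB^{-1}Y)$ says that $\Phi_F(B)=B$ for $F=B^{-1}YB^{-1}$.

Conversely, any factorization of the stated kind gives $\mathcal D(YB^{-1}Y)=B\,\Phi_F(B)\,B=B^3$. Since $Y=\Pi_BY\Pi_B$, the left side has the same range as $\mathcal D(Y^2)$. So $\Pi_B=\Pi$, and $B^3$ is the fixed point.

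Lemma 1 gives $\|F\|\le1$. Finally,

$$|B^{1/2}GB^{1/2}|^2\le|B|^2=|B^{1/2}FB^{1/2}|^2=\langle Y,F\rangle,$$

and expanding the square in Eq. 18 proves that inequality. ∎

The fixed point equations are Baxter's variational equations,$^{4)}$ with $B$ in the role of the squared corner transfer matrix:

$$\Gamma_FE=qE,\qquad K_EF=BFB,\qquad\Phi_F(B)=B.\tag{19}$$

To compare with ref. 6, put $P=B^{-1/2}EB^{-1/2}$, $V=B^{1/2}FB^{1/2}$ and $R=B^{1/2}FB^{-1/2}$. On the range of $B$, the equations become

$$\Gamma_RP=qP,\qquad K_PV=V,\qquad V=RB=BR^\dagger,\qquad\mathcal D(R^\dagger R)=1.$$

The half row reproduces itself, and $V$ is an eigenvector of the effective transfer matrix.

The third of Eqs. 19 holds exactly after every step. We measure the errors in the other two by

$$r_t=|\Gamma_{F_t}E_t-q_tE_t|,\qquad\rho_t^2=r_t^2+|K_{E_t}F_t-B_tF_tB_t|^2.$$

**Theorem 2.** *Assume (P1). For every $m$ and every admissible start, the following hold.*

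*(a) $q_0\le q_1\le q_2\le\dots\le\kappa_m\le\kappa$.*

*(b) $\sum_{t\ge1}\rho_t^2\le3\sigma^2$. In particular, $\rho_t>\varepsilon$ for at most $3\sigma^2/\varepsilon^2$ values of $t$.*

*(c) The sequences $q_t$, $E_t$, $B_t$ and $V_t=B_t^{1/2}F_tB_t^{1/2}$ converge. Their limits $q,E,B,V$ solve Eq. 19 with $F=B^{-1/2}VB^{-1/2}$. Moreover $q-q_t=O(t^{-\gamma})$ for some $\gamma>1$.*

*(d) There is $\delta>0$, depending only on $W$ and $m$, such that $q_0>\kappa_m-\delta$ implies $q=\kappa_m$. Such starts exist, so Eq. 19 has a solution that attains $\kappa_m$.*

The theorem assumes no spectral gap, no uniqueness of the phase, and no lower bound on the eigenvalues of $B_t$.

*Proof.* By Eq. 8 and Lemma 2, $E_t\ge0$ and $\|F_t\|\le1$ at every step. By Theorem 1, $M=\Gamma_{F_t}+\sigma$ is positive semidefinite. Its moments $\mu_k=\langle E_t,M^kE_t\rangle$ satisfy

$$\mu_1=q_t+\sigma\in[\sigma,2\sigma],\qquad\mu_2=\mu_1^2+r_t^2,\qquad\mu_3/\mu_2\ge\mu_2/\mu_1.$$

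The angle between $E_t$ and $E_{t+1}$ has tangent $r_t/\mu_1$. Therefore

$$Q(E_{t+1},F_t)\ge q_t+\frac{r_t^2}{2\sigma},\qquad|E_{t+1}-E_t|\le\frac{r_t}{\sigma}.\tag{20}$$

In particular $\langle Y_{t+1},F_t\rangle\ge q_t$, so $Y_{t+1}\ne0$ as long as $q_t>0$.

Write $K=K_{E_{t+1}}$ and $\Delta_t=F_{t+1}-F_t$. Then

$$q_{t+1}-Q(E_{t+1},F_t)=2\langle Y_{t+1},\Delta_t\rangle+\langle\Delta_t,K\Delta_t\rangle.$$

The first term is nonnegative by Eq. 18. For Hermitian $G$, Eq. 8 and Theorem 1 give $0\le\langle G,KG\rangle\le\kappa\|G\|^2\le\sigma|G|^2$. So the second term is at least $|K\Delta_t|^2/\sigma$, and

$$g_t:=q_{t+1}-q_t\ge\frac{r_t^2}{2\sigma}+\frac{|K_{E_{t+1}}\Delta_t|^2}{\sigma}.\tag{21}$$

This proves (a). It also proves (b), because $K_{E_{t+1}}\Delta_t=K_{E_{t+1}}F_{t+1}-B_{t+1}F_{t+1}B_{t+1}$ and $\sum_tg_t\le\sigma$.

For (c) we show that $\sum_t\sqrt{g_t}<\infty$, following the Łojasiewicz method for descent algorithms.$^{20)}$ We use Theorem 3.1 of Bolte, Daniilidis and Lewis.$^{21)}$ Let $f$ be a subanalytic function with values in $\mathbb R\cup\{+\infty\}$, whose domain is closed and which is continuous on its domain. Let $s(z)$ be the least norm of a limiting subgradient of $f$ at $z$. Then near any point $\bar z$ with $s(\bar z)=0$,

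$$s(z)\ge c\,|f(z)-f(\bar z)|^{\theta}$$

for some $c>0$ and $0<\theta<1$. The same bound holds near the other points of the domain, because $s$ is lower semicontinuous there.

Take $f=-Q$ on the set $\{|E|=1,\ F=F^\dagger,\ \|F\|\le1\}$, and $f=+\infty$ elsewhere. This set is compact, and it is semialgebraic by Eq. 9. Fix any level $\bar q$ and cover $\{Q=\bar q\}$ by finitely many of these neighborhoods. We obtain $c,\delta>0$ and, after increasing the exponent, $\theta\in(1/2,1)$ such that

$$s(z)\ge c\,(\bar q-Q(z))^\theta\qquad\text{whenever }0<\bar q-Q(z)<\delta.\tag{22}$$

The gradient of $Q$ is $(2\Gamma_FE,\,2K_EF)$. The vector $E_t$ is normal to the sphere, and $Y_t$ is an outer normal to the ball at $F_t$ by Eq. 18. Hence $s(E_t,F_t)\le2\rho_t$.

Let $q=\lim q_t$ and $d_t=q-q_t$. If some $d_t$ vanishes, then $g_t$ is eventually zero and the sum is finite. Otherwise Eq. 21 gives $\rho_{t+1}^2\le2\sigma(d_t-d_{t+2})$. With $\bar q=q$, Eq. 22 then yields, for large $t$ and some constant $c_1$,

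$$d_{t+2}^{2\theta}\le d_{t+1}^{2\theta}\le c_1(d_t-d_{t+2}).$$

Put $\alpha=2\theta-1\in(0,1)$. If $d_{t+2}\ge d_t/2$, then

$$d_{t+2}^{-\alpha}-d_t^{-\alpha}\ge\alpha\,d_t^{-2\theta}(d_t-d_{t+2})\ge\frac{\alpha}{4c_1}.$$

If $d_{t+2}<d_t/2$, the same difference is at least $(2^\alpha-1)d_0^{-\alpha}$. So $d_t^{-\alpha}$ grows at least linearly, and $d_t=O(t^{-\gamma})$ with $\gamma=1/\alpha>1$. By Cauchy–Schwarz,

$$\sum_{\tau\le t<2\tau}\sqrt{g_t}\le\sqrt{\tau d_\tau}=O(\tau^{(1-\gamma)/2}).$$

Summing over $\tau=2^k$ proves $\sum_t\sqrt{g_t}<\infty$.

Equations 20 and 21 now show that $\sum_t|E_{t+1}-E_t|<\infty$, so $E_t$ has a limit $E$. The differences

$$Y_{t+2}-Y_{t+1}=(K_{E_{t+2}}-K_{E_{t+1}})F_{t+1}+K_{E_{t+1}}\Delta_t$$

are also absolutely summable. So $Y_t$ has a limit $Y$, and $Y\ne0$ because $\langle Y_{t+1},F_t\rangle\ge q_0$.

The pairs $(B_t,F_t)$ are bounded, since $|B_t|^2=\langle Y_t,F_t\rangle$. Any limit point $(B,G)$ satisfies $Y=BGB$ and $\Phi_G(B)=B$. By Lemma 2, $B$ is determined by $Y$. Thus $B_t\to B$ and $V_t\to B^{-1/2}YB^{-1/2}$. Since $\rho_t\to0$, Eq. 19 holds with $G$ in place of $F$.

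It remains to replace $G$ by $F=\Pi_BG\Pi_B$. The definitions in Eq. 5 give the identity $\mathcal D\big((K_EG)G\big)=\sum_x\mathcal D\big(E_x(\Gamma_GE)_x\big)$. At the limit it reads $B^2=q\sum_x\mathcal D(E_x^2)$. Hence $E=\Pi_BE\Pi_B$, and by Eqs. 5 and 6 the replacement preserves Eq. 19. This proves (c).

For (d), use Eq. 22 with $\bar q=\kappa_m$. If $q_0>\kappa_m-\delta$ and $q<\kappa_m$, then $2\rho_t\ge c(\kappa_m-q)^\theta$ for all $t\ge1$, contrary to (b). An admissible start with $q_0=\kappa_m$ is obtained from a maximizer in Eq. 10 by replacing $E$ with its absolute value. ∎

The contractions in Eqs. 14 and 15 take $O(pn^3m^3+p^2n^4m^2)$ operations, the same order in $m$ as a step of the original PWFRG. Each sweep of Eq. 17 takes $O(n^2m^3)$ operations and diagonalizes only $m\times m$ matrices. Successive sweeps are within distance $\eta$ after $\log_3(\ell/\eta)$ sweeps, where $\ell$ is the largest absolute logarithm of a nonzero eigenvalue of $\mathcal D(Y^2)$.

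Theorem 2 concerns the exact factorization. If the sweeps are stopped at distance $\eta$, then $\Phi_F(B)\le e^\eta B$. The matrix $e^{-\eta/2}F$ then satisfies Lemma 1 and still gives a rigorous lower bound on $\kappa$.

As an example, take the square lattice Ising model in a field,

$$W(a'b'|ab)=\exp\Big[\tfrac J2(ab+a'b')+\tfrac{J'}2(aa'+bb')+\tfrac h4(a+b+a'+b')\Big].$$

The $2\times2$ matrix $e^{Jab/2}$ is positive semidefinite for $J\ge0$. Hence (P1) holds for $J'\ge0$ and (P2) holds for $J\ge0$. For the ferromagnet, the iteration therefore converges at every temperature, including the critical one, and $\kappa_m$ is the best value per site among all $m$-state wave functions. The same argument covers ferromagnetic Potts models. For antiferromagnets and hard squares, Theorem 1 applies directly and Theorem 2 applies through Eq. 3.

Finally, we extend Theorem 1 to quantum chains without a Trotter decomposition. Let

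$$H_N=-\sum_{k=1}^Nh_k-\sum_{k=1}^{N-1}\sum_sO^s_kO^s_{k+1},\tag{23}$$

where $h$ is real symmetric and each $O^s$ is real and either symmetric or antisymmetric. The Heisenberg antiferromagnet of any spin has this form, with $O^s=S^x,iS^y,S^z$, once every second spin is rotated by $\pi$ about the $y$ axis.

For a tuple $X=(X^i)$ of $m\times m$ matrices with $|X|=1$, put $B=(\sum_iX^{i\dagger}X^i)^{1/2}$ and $X^\dagger=(X^{i\dagger})$. Define

$$\beta(X)=\sum_s\Big|B^{-1/2}\sum_{ij}O^s_{ij}X^{i\dagger}X^j\,B^{-1/2}\Big|^2,\qquad
e(X)=-\sum_{ij}h_{ij}\langle X^i,X^j\rangle-\frac{\beta(X)+\beta(X^\dagger)}2.$$

For any factorization $X^i=R^iB$ with $\sum_iR^{i\dagger}R^i\le1$, each term of $\beta$ equals $|B^{1/2}\sum_{ij}O^s_{ij}R^{i\dagger}R^jB^{1/2}|^2$. Such $R$ lie in a compact set, so $\beta$ is continuous. Hence $e$ has a minimum, which we call $e_m$.

**Theorem 3.** *Every normalized state with Schmidt rank at most $m$ across each bond has $\langle H_N\rangle\ge Ne_m$. A matrix product of bond dimension $m$ and period two has energy $Ne_m+O(1)$ for even $N$. If every $O^s$ is diagonal and $h_{ij}\ge0$ for $i\ne j$, as in the transverse-field Ising chain, this product can be taken uniform.*

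*Proof.* Let $\psi=\sum_\alpha\omega_\alpha\,l^k_\alpha\otimes r^k_\alpha$ be the Schmidt decomposition after site $k$. Let $(X_k^i)_{\alpha\alpha'}=\langle l^{k-1}_\alpha\otimes i\otimes r^k_{\alpha'},\psi\rangle$, padded with zeros to size $m$. Expanding the Schmidt vectors by one site gives

$$\beta(X_k)=\sum_{s,\alpha,\alpha'}\omega_\alpha\omega_{\alpha'}|\langle l^k_\alpha,O^s_kl^k_{\alpha'}\rangle|^2,\qquad
\beta(X_{k+1}^\dagger)=\sum_{s,\alpha,\alpha'}\omega_\alpha\omega_{\alpha'}|\langle r^k_\alpha,O^s_{k+1}r^k_{\alpha'}\rangle|^2.$$

The expectation $\sum_s\langle O^s_kO^s_{k+1}\rangle$ is the same sum with the product of the two matrix elements. It is therefore at most $[\beta(X_k)+\beta(X^\dagger_{k+1})]/2$. Summing over $k$ and using $\beta\ge0$ at the two ends gives $\langle H_N\rangle\ge\sum_ke(X_k)\ge Ne_m$.

Now let $X$ be a minimizer. Put $A=(\sum_iX^iX^{i\dagger})^{1/2}$, $R^i=X^iB^{-1}$ and $\tilde R^i=X^{i\dagger}A^{-1}$. Then $R^iB=A\tilde R^{i\dagger}$ and $\tilde R^iA=BR^{i\dagger}$. Regard

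$$R^{i_1}\tilde R^{i_2}R^{i_3}\cdots\tilde R^{i_N}A$$

as a unit vector with two additional boundary indices. The two relations move its orthogonality center to any site, where the center tensor is $X$ or $X^\dagger$. They also move it to any bond, where the two-site tensor is $R^iBR^{j\dagger}$ or $\tilde R^iA\tilde R^{j\dagger}$. These bonds contribute exactly $-\beta(X)$ and $-\beta(X^\dagger)$, so the energy is $Ne_m+\beta(X^\dagger)/2$. Some choice of the boundary indices gives a state whose normalized energy is at most this average.

For the last statement, let $X_L$ and $X_R$ be the Hermitian tuples formed componentwise as in Eq. 12. Diagonal $O^s$ give $\beta(X_R)=\beta(X)$ and $\beta(X_L)=\beta(X^\dagger)$. Equation 12 with $M=M'=1$ gives

$$2|\langle X^i,X^j\rangle|\le\langle X_L^i,X_L^j\rangle+\langle X_R^i,X_R^j\rangle,$$

with equality for $i=j$. Hence $e(X_L)+e(X_R)\le2e(X)$. So a Hermitian minimizer exists, and for it $\tilde R=R$. ∎

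The results have the following limits. From a general start, the limit in Theorem 2 need not be the global optimum. It solves Baxter's equations, and need not coincide with the fixed point of a two-site truncation at the same $m$. The uniform bound in Theorem 2(b) controls the residual, while the distance to the limit may still decay slowly near a critical point. We have made no numerical comparison of running times. For Eq. 23 we have proved optimality of the ansatz only; a Trotter-free iteration with the guarantees of Theorem 2 is not given here.
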